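\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\rd{\mathbb{R}^d}
\def\rdd{\mathbb{R}^{2d}}
\def\cS{\mathcal{S}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[The Hermite semigroup via Taylor's formula]{Phase space estimates for the fractional Hermite semigroup via Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=-\Delta+|x|^2$ on $\rd$. We give a short elementary proof of the fixed-time estimates of Bhimani, Manna, Nicola, Thangavelu and Trapasso for $e^{-tH^\beta}$ between modulation spaces $M^{p,q}$, for all $\beta>0$ and $0<p,q\leq\infty$. The proof consists in replacing $e^{-t\lambda^\beta}$ by its Taylor polynomial at the energy of a wave packet and bounding the error in $L^2$. It uses neither pseudodifferential operators nor Mehler's formula, and it covers small and large times at once.
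\end{abstract}
\maketitle

\section{Introduction and discussion of the results}

The Hermite operator $H=-\Delta+|x|^2$ on $\rd$ has eigenvalues $2k+d$, $k=0,1,\dots$. If $P_k$ denote the corresponding orthogonal projections, the heat semigroup of its power $H^\beta$, $\beta>0$, is
\[
e^{-tH^\beta}f=\sum_{k=0}^{\infty}e^{-t(2k+d)^\beta}P_kf,\qquad t>0,\quad f\in\cS'(\rd).
\]
This operator damps high frequencies and large values of $|x|$ alike, so it is natural to study it in phase space. Fix a nonzero window $g\in\cS(\rd)$. For $z=(x,\xi)\in\rdd$, the wave packet $\pi(z)g$ and the short-time Fourier transform of $f$ are given by
\[
\pi(z)g(y)=e^{i\xi\cdot y}g(y-x),\qquad V_gf(z)=\la f,\pi(z)g\ra .
\]
For $0<p,q\leq\infty$, the modulation space $M^{p,q}$ \cite{F,GS,G} consists of those $f\in\cS'(\rd)$ for which
\[
\|f\|_{M^{p,q}}\coloneqq\|V_gf\|_{L^{p,q}}=\big\|\,\|V_gf(x,\xi)\|_{L^p_x}\big\|_{L^q_\xi}<\infty .
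\]

The purpose of this note is to give a simple proof of the following theorem of Bhimani, Manna, Nicola, Thangavelu and Trapasso \cite[Thm.\ 1.1]{BMNTT}, which is the basis of their global well-posedness results for the nonlinear heat equation for $H^\beta$.

\begin{theorem}\label{mainthm}
Let $\beta>0$ and $0<p_1,p_2,q_1,q_2\leq\infty$, and put
\[
\frac1{\tilde p}=\max\Big\{\frac1{p_2}-\frac1{p_1},0\Big\},\quad
\frac1{\tilde q}=\max\Big\{\frac1{q_2}-\frac1{q_1},0\Big\},\quad
\sigma=\frac d{2\beta}\Big(\frac1{\tilde p}+\frac1{\tilde q}\Big).
\]
There is $C_0>0$ such that, for all $f\in M^{p_1,q_1}$,
\[
\|e^{-tH^\beta}f\|_{M^{p_2,q_2}}\leq C(t)\|f\|_{M^{p_1,q_1}},\qquad
C(t)=\begin{cases}C_0e^{-td^\beta}&t\geq1,\\ C_0t^{-\sigma}&0<t\leq1.\end{cases}
\]
\end{theorem}

For $t\leq1$ the proof in \cite{BMNTT} rests on three substantial results about pseudodifferential operators. These are the construction of complex powers of globally elliptic operators \cite[Thm.\ 4.3.6]{NR}, the construction of their heat kernels \cite[Thm.\ 4.5.1]{NR}, and Toft's continuity theorem on quasi-Banach modulation spaces \cite{Toft}. Large times are treated separately, by means of embeddings with Shubin--Sobolev spaces. The later extensions to anharmonic oscillators \cite{CCDKR,DD,DKM} also go through the pseudodifferential calculus.

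Here we estimate the Gabor matrix $\la e^{-tH^\beta}\pi(z)g,\pi(w)g\ra$ directly. The idea is the following. The packet $\pi(z)g$ has energy $\mu\approx|z|^2$, with fluctuations of order $\sqrt\mu$, whereas $e^{-t\lambda^\beta}$ varies near $\mu$ only on the larger scale $\mu$. Hence each order in the Taylor expansion of this function at $\mu$ gains a factor $\mu^{-1/2}$. The Taylor polynomial gives a differential operator, which leaves the packet concentrated at $z$. The remainder gives an error whose $L^2$ norm is a large negative power of $1+|z|$. We do not need to know where this error is located, because by self-adjointness we may assume $|w|\leq|z|$, and then decay in $z$ implies decay in $z-w$.

The outcome is the pointwise inequality
\begin{equation}\label{pointwise}
|V_g(e^{-tH^\beta}f)(z)|\leq C_N\,e^{-td^\beta}(1+\tau|z|)^{-N}f_N^*(z),\qquad \tau\coloneqq\min\{t,1\}^{1/(2\beta)},
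\end{equation}
for all $t>0$ and all integers $N\geq1$, where
\begin{equation}\label{maximal}
f_N^*(z)\coloneqq\sup_{w\in\rdd}\frac{|V_gf(w)|}{(1+|z-w|)^{N}} .
\end{equation}
This is a rigorous form of the heuristic in \cite{BMNTT} that the semigroup acts on $V_gf$ as a damping factor. As in that paper, the exponent $\sigma$ then comes from H\"older's inequality. Apart from classical inequalities, we only quote the basic properties of Hermite series and of $V_g$ on $\cS$ and $\cS'$; no theorem on modulation spaces is used.

Several of the ingredients have a history. Deducing boundedness from the decay of the Gabor matrix is a standard method, see e.g.\ \cite{G2}. The closest instances are due to Cordero \cite{C}, who treated $0<\beta\leq1$ on bounded time intervals (see also Nicola \cite{N}), and to Trapasso \cite{T}, who obtained off-diagonal decay together with the sharp exponential factor for a class of quadratic semigroups containing the case $\beta=1$. Both work with the symbol of the propagator, which in \cite{T} is given by Mehler's formula. Expanding an observable at the centre of a wave packet is customary in semiclassical analysis \cite{CR}. Our way of combining Taylor's formula with moment bounds is that of Voronovskaya and Bernstein in approximation theory \cite[Ch.\ 1]{L}. Finally, \eqref{maximal} is a maximal function of Peetre's type \cite{P}, and the bound we need for it is a variant of known estimates \cite{GS,Tr}. The contribution of this note is the observation that Taylor's formula, Parseval's identity and self-adjointness can replace the symbolic calculus, for every $\beta>0$.

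The note is organised as follows. Section \ref{PR} contains the notation and the bound for $f_N^*$. In Section \ref{proof} we estimate the Gabor matrix and prove Theorem \ref{mainthm}.

\section{Preliminary results}\label{PR}

The bracket $\la\cdot,\cdot\ra$ is the inner product of $L^2(\rd)$, linear in the first entry and extended to $\cS'\times\cS$. By homogeneity we may assume $\|g\|_{L^2}=1$. We write $A\lesssim B$ if $A\leq CB$, where $C$ may depend on $d$, $\beta$, $g$, the Lebesgue exponents and the indices $j,N$ below, but not on $t$, $f$ or the variables.

Set $v_s(z)=(1+|z|)^s$ for $z\in\rdd$, and let $N>0$. The triangle inequality gives
\begin{equation}\label{triangle}
v_{-N}(z-w)\,v_{-N}(w-u)\leq v_{-N}(z-u).
\end{equation}
Moreover $v_{-N}(x,\xi)\leq(1+|x|)^{-N/2}(1+|\xi|)^{-N/2}$, so that
\begin{equation}\label{integrable}
v_{-N}\in L^{a,b}\quad\text{if}\quad 0<a,b\leq\infty,\quad N\min\{a,b\}>2d.
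\end{equation}

The Hermite coefficients of a Schwartz function decrease rapidly, those of a temperate distribution grow at most polynomially, and the expansions converge in $\cS$ and $\cS'$ respectively \cite[App.\ to Sec.\ V.3]{RS}. Thus, for a real function $m$ of at most polynomial growth on $[d,\infty)$, the operator $m(H)=\sum_km(2k+d)P_k$ acts on $\cS$ and on $\cS'$, and $\la m(H)f,h\ra=\la f,m(H)h\ra$ for $f\in\cS'$, $h\in\cS$. By Parseval's identity,
\begin{equation}\label{parseval}
|m_1|\leq|m_2|\ \text{ on }[d,\infty)\quad\Longrightarrow\quad\|m_1(H)h\|_{L^2}\leq\|m_2(H)h\|_{L^2}.
\end{equation}

We need the following properties of the short-time Fourier transform \cite[Sec.\ 11.2]{G}. If $f\in\cS'$, then $V_gf$ is continuous and grows at most polynomially. If $h\in\cS$, then $V_gh$ decreases rapidly, so that for every $N$
\begin{equation}\label{decay}
|\la\pi(z)h,\pi(w)g\ra|=|V_gh(w-z)|\leq C_{h,N}\,v_{-N}(z-w).
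\end{equation}
Lastly, there is the inversion formula
\begin{equation}\label{inversion}
\la f,h\ra=(2\pi)^{-d}\int_{\rdd}V_gf(u)\,\la\pi(u)g,h\ra\,du,\qquad f\in\cS',\ h\in\cS.
\end{equation}

We now bound the maximal function \eqref{maximal}, which is lower semicontinuous and hence measurable. The proof is the usual absorption argument, cf.\ \cite{R,ST}.

\begin{lemma}\label{lemma max}
Let $0<p_1\leq p\leq\infty$, $0<q_1\leq q\leq\infty$, $r=\min\{1,p_1,q_1\}$ and $N>2d/r$. Then $\|f_N^*\|_{L^{p,q}}\lesssim\|f\|_{M^{p_1,q_1}}$ for all $f\in M^{p_1,q_1}$.
\end{lemma}

\begin{proof}
Put $F=|V_gf|$, and suppose first that $f_N^*$ is finite everywhere. By \eqref{inversion} with $h=\pi(w)g$ and \eqref{decay} we have $F(w)\lesssim\int F(u)v_{-N}(w-u)\,du$. Multiply by $v_{-N}(z-w)$, use \eqref{triangle} and take the supremum over $w$. This gives
\[
f_N^*(z)\lesssim\int_{\rdd}F(u)v_{-N}(z-u)\,du\leq f_N^*(z)^{1-r}\,(F^r*v_{-Nr})(z),
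\]
whence $(f_N^*)^r\lesssim F^r*v_{-Nr}$. By \eqref{integrable}, $v_{-Nr}\in L^{a,b}$ for all $a,b\geq1$. Since $1\leq p_1/r\leq p/r$ and $1\leq q_1/r\leq q/r$, Young's inequality, applied in $x$ and then in $\xi$, yields
\[
\|f_N^*\|_{L^{p,q}}^r\lesssim\|F^r*v_{-Nr}\|_{L^{p/r,q/r}}\lesssim\|F^r\|_{L^{p_1/r,q_1/r}}=\|f\|_{M^{p_1,q_1}}^r .
\]

It remains to check that $f_N^*$ is finite. As $F$ grows at most polynomially, $f_{N'}^*$ is finite everywhere for some $N'\geq N$. The case just proved, with $N'$ in place of $N$ and $p=q=\infty$, shows that the continuous function $F\leq f_{N'}^*$ is bounded. Hence so is $f_N^*$.
\end{proof}

\section{Proof of the main result}\label{proof}

Recall that $\tau=\min\{t,1\}^{1/(2\beta)}$.

\begin{proposition}\label{prop gabor}
Let $N\geq1$ be an integer. For all $t>0$ and $z,w\in\rdd$,
\[
|\la e^{-tH^\beta}\pi(z)g,\pi(w)g\ra|\lesssim e^{-td^\beta}\,v_{-N}(\tau z)\,v_{-N}(z-w).
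\]
\end{proposition}

\begin{proof}
The left-hand side is symmetric in $z$ and $w$, and $v_{-N}(\tau z)$ decreases as $|z|$ grows. We may therefore assume $|w|\leq|z|$. Set
\[
\mu=|z|^2+4d,\qquad m(\lambda)=e^{-t(\lambda^\beta-d^\beta)},
\]
so that $e^{-tH^\beta}=e^{-td^\beta}m(H)$ and $|m|\leq1$ on $[d,\infty)$.

\medskip
\textbf{Step 1: powers of $H-\mu$.}
For $z=(x,\xi)$, the Leibniz rule gives
\[
(H-\mu)\pi(z)=\pi(z)L_z,\qquad L_z=H-4d+2x\cdot y-2i\xi\cdot\nabla_y ,
\]
where the operators act on functions of $y\in\rd$. Since $L_z$ is affine in $z$, we have $L_z^jg=\sum_{|\gamma|\leq j}z^\gamma g_{j,\gamma}$, with Schwartz functions $g_{j,\gamma}$ independent of $z$. Here $|z^\gamma|\leq\mu^{j/2}$. The unitarity of $\pi(z)$ and \eqref{decay} therefore give, for $j\geq0$,
\begin{align}
\|(H-\mu)^j\pi(z)g\|_{L^2}&\lesssim\mu^{j/2},\label{moment}\\
|\la(H-\mu)^j\pi(z)g,\pi(w)g\ra|&\lesssim\mu^{j/2}\,v_{-N}(z-w).\label{local}
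\end{align}

\medskip
\textbf{Step 2: Taylor's formula.}
By induction, $m^{(j)}(\lambda)=\lambda^{-j}Q_j(t\lambda^\beta)m(\lambda)$, where the polynomial $Q_j$ depends only on $j$ and $\beta$. For $\lambda\geq2d$ we have $m(\lambda)\leq e^{-(1-2^{-\beta})t\lambda^\beta}$. As $\tau\sqrt\lambda\leq(t\lambda^\beta)^{1/(2\beta)}$, it follows that
\begin{equation}\label{derivatives}
|m^{(j)}(\lambda)|\lesssim\lambda^{-j}(1+\tau\sqrt\lambda)^{-N},\qquad\lambda\geq2d,
\end{equation}
uniformly in $t>0$. We claim that
\begin{equation}\label{taylor}
m(\lambda)=\sum_{j<2N}\frac{m^{(j)}(\mu)}{j!}(\lambda-\mu)^j+R(\lambda),\qquad
|R(\lambda)|\lesssim\Big(\frac{\lambda-\mu}{\mu}\Big)^{2N},
\end{equation}
for all $\lambda\geq d$. If $\lambda\geq\mu/2$, this follows from Lagrange's form of the remainder and \eqref{derivatives}, because $\mu/2\geq2d$. If $d\leq\lambda<\mu/2$, then $1/2\leq|\lambda-\mu|/\mu\leq1$. In this case $m(\lambda)$ and, by \eqref{derivatives}, each term of the sum are $O(1)$, and the claim follows again.

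\medskip
\textbf{Step 3: conclusion.}
From \eqref{parseval}, \eqref{taylor} and \eqref{moment} we obtain
\[
\|R(H)\pi(z)g\|_{L^2}\lesssim\mu^{-2N}\|(H-\mu)^{2N}\pi(z)g\|_{L^2}\lesssim\mu^{-N}\lesssim v_{-N}(z)^2 .
\]
We now substitute $H$ for $\lambda$ in \eqref{taylor}. Using \eqref{local} and \eqref{derivatives} for the polynomial part, and the Cauchy--Schwarz inequality for the remainder, we get
\[
|\la m(H)\pi(z)g,\pi(w)g\ra|\lesssim\sum_{j<2N}\mu^{-j/2}(1+\tau\sqrt\mu)^{-N}v_{-N}(z-w)+v_{-N}(z)^2 .
\]
The sum is $\lesssim v_{-N}(\tau z)v_{-N}(z-w)$, because $\sqrt\mu\geq\max\{1,|z|\}$. So is the last term, because $\tau\leq1$ and $|z-w|\leq2|z|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $f\in M^{p_1,q_1}$ and let $N\geq1$ be an integer. Apply \eqref{inversion} with $h=e^{-tH^\beta}\pi(z)g$, and Proposition \ref{prop gabor} with $N+2d+1$ in place of $N$:
\begin{align*}
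|V_g(e^{-tH^\beta}f)(z)|&=|\la f,e^{-tH^\beta}\pi(z)g\ra|\\
&\lesssim e^{-td^\beta}v_{-N}(\tau z)\int_{\rdd}|V_gf(w)|\,v_{-N-2d-1}(z-w)\,dw\\
&\lesssim e^{-td^\beta}v_{-N}(\tau z)\,f_N^*(z).
\end{align*}
This is \eqref{pointwise}. Now fix $N>2d/\min\{1,p_1,q_1,\tilde p,\tilde q\}$, and put $p=\max\{p_1,p_2\}$ and $q=\max\{q_1,q_2\}$. Then $1/p_2=1/\tilde p+1/p$ and $1/q_2=1/\tilde q+1/q$. H\"older's inequality, which in this form holds for all positive exponents, gives
\[
\|e^{-tH^\beta}f\|_{M^{p_2,q_2}}\lesssim e^{-td^\beta}\,\|v_{-N}(\tau\,\cdot)\|_{L^{\tilde p,\tilde q}}\,\|f_N^*\|_{L^{p,q}} .
\]
By scaling and \eqref{integrable},
\[
\|v_{-N}(\tau\,\cdot)\|_{L^{\tilde p,\tilde q}}=\tau^{-d/\tilde p-d/\tilde q}\|v_{-N}\|_{L^{\tilde p,\tilde q}}\lesssim\min\{t,1\}^{-\sigma}.
\]
Together with Lemma \ref{lemma max}, this shows that
\[
\|e^{-tH^\beta}f\|_{M^{p_2,q_2}}\lesssim e^{-td^\beta}\min\{t,1\}^{-\sigma}\|f\|_{M^{p_1,q_1}},\qquad t>0,
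\]
which contains both cases of the theorem.
\end{proof}

\begin{remark}
The only properties of $m$ used in the proof of Proposition \ref{prop gabor} are that it is real, bounded and satisfies \eqref{derivatives}, and the argument remains valid for $\tau=0$. Let $m\in C^\infty([d,\infty))$ satisfy $|m^{(j)}(\lambda)|\leq C_j\lambda^{-j}$ for all $j\geq0$. Treating its real and imaginary parts separately, we find as above that $|V_g(m(H)f)|\leq C_{m,N}f_N^*$. By Lemma \ref{lemma max}, $m(H)$ is then bounded on $M^{p,q}$ for all $0<p,q\leq\infty$. For earlier results on Hermite multipliers on modulation spaces, see \cite{BBT}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBT} D. G. Bhimani, R. Balhara and S. Thangavelu, \emph{Hermite multipliers on modulation spaces}, arXiv:1712.03364.

\bibitem{BMNTT} D. G. Bhimani, R. Manna, F. Nicola, S. Thangavelu and S. I. Trapasso, \emph{Phase space analysis of the Hermite semigroup and applications to nonlinear global well-posedness}, Adv. Math. \textbf{392} (2021), 107995; arXiv:2008.01226.

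\bibitem{CCDKR} D. Cardona, M. Chatzakou, J. Delgado, V. Kumar and M. Ruzhansky, \emph{Anharmonic semigroups and applications to global well-posedness of nonlinear heat equations}, arXiv:2401.13750.

\bibitem{CR} M. Combescure and D. Robert, \emph{Coherent States and Applications in Mathematical Physics}, Springer, 2012.

\bibitem{C} E. Cordero, \emph{On the local well-posedness of the nonlinear heat equation associated to the fractional Hermite operator in modulation spaces}, arXiv:2007.07272.

\bibitem{DD} A. Dasgupta and U. K. Dolai, \emph{Hartree-type heat equation associated to fractional anharmonic oscillator on weighted modulation spaces}, arXiv:2606.11960.

\bibitem{DKM} J. Delgado, V. Kumar and S. S. Mondal, \emph{Sharp time-decay estimates for fractional heat semigroups associated with polynomial anharmonic oscillators}, arXiv:2607.17580.

\bibitem{F} H. G. Feichtinger, \emph{Modulation spaces on locally compact abelian groups}, Technical report, University of Vienna, 1983.

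\bibitem{GS} Y. V. Galperin and S. Samarah, \emph{Time-frequency analysis on modulation spaces $M^{p,q}_m$, $0<p,q\leq\infty$}, Appl. Comput. Harmon. Anal. \textbf{16} (2004), 1--18.

\bibitem{G} K. Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, 2001.

\bibitem{G2} K. Gr\"ochenig, \emph{Time-frequency analysis of Sj\"ostrand's class}, Rev. Mat. Iberoam. \textbf{22} (2006), 703--724.

\bibitem{L} G. G. Lorentz, \emph{Bernstein Polynomials}, University of Toronto Press, 1953.

\bibitem{N} F. Nicola, \emph{Phase space analysis of semilinear parabolic equations}, arXiv:1308.1909.

\bibitem{NR} F. Nicola and L. Rodino, \emph{Global Pseudo-Differential Calculus on Euclidean Spaces}, Birkh\"auser, 2010.

\bibitem{P} J. Peetre, \emph{On spaces of Triebel--Lizorkin type}, Ark. Mat. \textbf{13} (1975), 123--130.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics I: Functional Analysis}, revised ed., Academic Press, 1980.

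\bibitem{R} V. S. Rychkov, \emph{On a theorem of Bui, Paluszy\'nski, and Taibleson}, Proc. Steklov Inst. Math. \textbf{227} (1999), 280--292.

\bibitem{ST} J.-O. Str\"omberg and A. Torchinsky, \emph{Weighted Hardy Spaces}, Lecture Notes in Math. 1381, Springer, 1989.

\bibitem{Toft} J. Toft, \emph{Continuity and compactness for pseudo-differential operators with symbols in quasi-Banach spaces or H\"ormander classes}, Anal. Appl. \textbf{15} (2017), 353--389.

\bibitem{T} S. I. Trapasso, \emph{Wave packet analysis of semigroups generated by quadratic differential operators}, arXiv:2408.11130.

\bibitem{Tr} H. Triebel, \emph{Modulation spaces on the Euclidean $n$-space}, Z. Anal. Anwendungen \textbf{2} (1983), 443--457.

\end{thebibliography}

\end{document}
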